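\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\N}{\mathcal N}
\newcommand{\UM}{\underline U^M}
\newcommand{\Vo}{\overline V_0}

\title{A Short Proof of the Markov Commitment Theorem with Exit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Luo} shows that when actions can end a repeated game, an incentive condition makes the long-run player imitate the Stackelberg type in every Markov equilibrium. He also states a converse for monotone games. I prove the forward direction by a single contradiction, with no learning theorem and no analysis of mixed strategies, and obtain its payoff conclusion under a weaker hypothesis. The converse is false as stated: a $3\times2$ game refutes it. I prove it, with a stronger conclusion, under two provisos that cannot be dropped. Both hold whenever commitment is strictly valuable and the Stackelberg action has a unique reply.
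\end{abstract}

\section{Introduction}

A player who might be committed to an action can make her opponents expect it by taking it often enough. They can be surprised only a bounded number of times, and a patient player does not mind the wait. If the game may end while she waits, however, even one period of doubt can cost her most of her payoff.

Theorem 1 of \citet{Luo} shows that in Markov equilibrium there need be no wait. If the Stackelberg payoff is a large enough reward to make the Stackelberg action worthwhile against every short-run reply, then the rational type takes that action from the first period on, however unlikely the committed type is. Luo proves this by eliminating the alternatives in turn: deviating for sure, mixing substantially at infinitely many dates, doing so at finitely many dates, and mixing slightly.

This paper bounds the long-run player's value directly and reads off her behavior afterwards. The argument consists of two observations.
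\begin{enumerate}
\item If she always takes the Stackelberg action, she meets only finitely many replies that are appreciably worse than the Stackelberg reply.
\item At the last of them her reputation is worth almost the Stackelberg payoff, so she keeps it for sure. Her opponents know this, so their reply cannot have been a bad one.
\end{enumerate}
Hence there are no bad replies at all.

The argument uses the incentive condition only at replies that are no better for her than the Stackelberg reply. A violation elsewhere is harmless, and so Luo's converse, which allows a violation anywhere, needs a correction. The corrected converse has two cases. When pooling is an equilibrium, changing its first period produces a low payoff. When it is not, a limit argument bounds the payoff.

Section 1.1 discusses earlier work and Section 2 sets out the model. Section 3 states and proves the theorem, Section 4 gives the counterexamples, and Section 5 closes with some remarks. The appendix contains a routine existence proof.

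\subsection{Related Literature}

Commitment types go back to \citet{KW} and \citet{MR}. Observation (1) is the counting argument of \citet{FL}, which takes one line and is repeated below.

The model and the theorem are due to \citet{Luo}, whose proof is the only one I know. I assume none of his results, but I borrow several of his ideas. Lemma \ref{l:reveal} condenses his Proposition 2 and Lemmas 1 and 2. One branch of his Lemma 3 already combines a last exceptional date with slack in the incentive constraint. What is new here is to define the exceptional dates by the short-run reply rather than by the long-run player's mixing, which makes all the other branches unnecessary. In the converse, my Case 1 merges his first two constructions. My Case 2 replaces his third case, which has a gap: it bounds the continuation value by the Stackelberg payoff, although in that case a rational type who is believed to be committed earns strictly more. Existence in Case 2, which he does not address, comes from the fixed point theorem of \citet{Fan} and \citet{Glicksberg}.

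\section{Model}

\subsection{The Stage Game}

A long-run player picks $c$ from a countable set $C\subset\mathbb R$ containing $0$. Finitely many short-run players pick $a\in A=\prod_iA_i$, where each $A_i$ is compact and metrizable, and receive $u_i(a,c)\ge0$. With probability $f(a,c)\in(0,1-\xi]$, where $\xi>0$, the long-run player survives and collects $v(a,c)\ge0$. Otherwise the game ends. The functions $u,v,f$ are bounded and continuous. Against a mixed profile $\alpha$, action $c$ followed by continuation value $m$ is worth
\[ W(\alpha,c,m)=\mathbb E_{a\sim\alpha}\big[f(a,c)(v(a,c)+m)\big]. \]
This is affine in $m$ with slope in $(0,1-\xi]$. Its fixed point $V(\alpha,c)$ is the value of repeating $(\alpha,c)$ forever, and
\begin{equation}\label{e:sign}
W(\alpha,c,m)-m\quad\text{has the sign of}\quad V(\alpha,c)-m.
\end{equation}
Luo's dominance assumption is in force throughout.

\begin{assumption}\label{a:dom}
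For all $a\in A$ and $m\ge0$, action $0$ is the unique maximizer of both $v(a,\cdot)$ and $W(a,\cdot,m)$.
\end{assumption}

Let $\N(\gamma)$ be the nonempty compact set of mixed Nash equilibria among the short-run players when they expect $\gamma\in\Delta(C)$. The best static payoff and the lower Stackelberg payoff are
\[ \Vo=\max_{\alpha\in\N(0)}V(\alpha,0),\qquad V_*=\max_{c\in C}\min_{\alpha\in\N(c)}V(\alpha,c). \]
Let $\alpha^0$ attain the first. The second is assumed to be attained, at $(\alpha_*,c^*)$. I take $c^*\ne0$, so that $V_*>0$ by Assumption \ref{a:dom}.\footnote{If $c^*=0$, the function $g$ below is nonpositive, and it vanishes when $\N(0)$ is a singleton. Neither half of Luo's theorem then applies.}

Write $\beta c^*$ for the lottery with weight $\beta$ on $c^*$ and $1-\beta$ on $0$. The graph
\[ \Gamma=\{(\beta,\alpha):\beta\in[0,1],\ \alpha\in\N(\beta c^*)\} \]
is compact, and a \emph{reply} is any $\alpha$ that appears in it. As in \citet{Luo}, each $\N(\beta c^*)$ is assumed connected. The part of $\Gamma$ over a closed interval is then connected: a partition into two nonempty closed sets could split no fiber, so it would project to such a partition of the interval. Abbreviate
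\[ V(\alpha)=V(\alpha,c^*),\qquad Q(\alpha,m)=W(\alpha,c^*,m),\qquad R(\alpha)=W(\alpha,0,\Vo), \]
and let $g(\alpha)=Q(\alpha,V_*)-R(\alpha)$ be the gain from keeping a reputation worth $V_*$. All four functions are continuous.

\begin{definition}
\emph{$c^*$ incentive compatibility} means that $g>0$ at every reply. Its \emph{weak} version means that $g\ge0$ at every reply. A reply $\alpha$ is \emph{unfavorable} if $V(\alpha)\le V_*$.
\end{definition}

The rest of this subsection is needed only for the converse.

\begin{definition}
The game is \emph{monotone} if, for some order on $A$ and every $c$, the function $f(\cdot,c)$ is strictly decreasing, $v(\cdot,c)$ is nonincreasing, and $\beta\mapsto\N(\beta c)$ is decreasing in the strong set order.
\end{definition}

Luo leaves the order on lotteries implicit. I take the order on $A$ to be total, so that $-f(\cdot,0)$ identifies $A$ with a compact set of reals, and rank lotteries by first-order stochastic dominance $\succeq$. The join $\vee$ is then the pointwise minimum of distribution functions, and monotonicity gives:
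\begin{enumerate}[label=(M\arabic*)]
\item $W(\alpha,c,m)$ is nonincreasing in $\alpha$ for $m\ge0$, and strictly decreasing for $m>0$.
\item If $(\beta,\alpha),(\beta',\alpha')\in\Gamma$ and $\beta\le\beta'$, then $(\beta,\alpha\vee\alpha'),(\beta',\alpha\wedge\alpha')\in\Gamma$. The join is continuous.
\end{enumerate}
Any other lattice order with these properties works equally well, such as player-by-player dominance when each $A_i\subset\mathbb R$. By (M1) and \eqref{e:sign}, if $\alpha'$ is unfavorable then
\begin{equation}\label{e:worse}
\alpha\succ\alpha'\ \Longrightarrow\ Q(\alpha,V_*)<V_*\ \Longrightarrow\ V(\alpha)<V_*\ \Longrightarrow\ \alpha\notin\N(c^*).
\end{equation}

\subsection{The Repeated Game}

The stage game is repeated until exit, with new short-run players each period. With prior probability $p>0$ the long-run player is committed to $c^*$. Otherwise she is rational and maximizes the expected sum of what she collects. A history records her past actions, past public signals whose law depends only on $(a,c)$, and the draws of a public randomization device, including the current one.

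In a \emph{sequential equilibrium}, the rational type and the myopic short-run players optimize at every history, and beliefs are limits of Bayesian beliefs under fully mixed perturbations in which the committed type does not tremble. In a \emph{Markov equilibrium}, in addition, play depends only on the current belief and the current draw. Let $\UM(p)$ be the infimum of the rational type's Markov equilibrium payoffs.

Following Luo, call a history \emph{clean} if the long-run player has taken no action other than $c^*$. At a history $h$, let $p(h)$ be the belief that she is committed, $\beta(h)\ge p(h)$ the total probability of $c^*$, $\alpha(h)$ the short-run profile, and $U(h)$ the rational type's value. Given her action, signals and survival say nothing about her type. So in every perturbation, and hence in the limit, the belief is $0$ at unclean histories, while $c^*$ at a clean history moves it from $p(h)$ to $p(h)/\beta(h)$. Conversely, these beliefs are consistent with any profile: use full-support trembles of size $2^{-t}/n$ at date $t$. Since $f\le1-\xi$, the one-shot deviation principle applies.

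\section{The Commitment Payoff Theorem}

\begin{theorem}[Markov Commitment]\label{t:main}\leavevmode
\begin{enumerate}
\item Suppose $g>0$ at every unfavorable reply. Then for every $p>0$ a Markov equilibrium exists and $\UM(p)=V_*$. If $c^*$ incentive compatibility holds, then moreover in every Markov equilibrium the rational type plays $c^*$ at every clean history, and hence everywhere on path.
\item Suppose the game is monotone, $\N(0)$ is a singleton, $V_*>\Vo$, and $g<0$ at some unfavorable reply. Then Markov equilibria exist for all small $p$, and
\[ \limsup_{p\to0}\UM(p)<V_*. \]
\end{enumerate}
\end{theorem}

Part (1) contains the whole forward direction of Luo's theorem. His converse asserts that $\limsup_{p\to0}|\UM(p)-V_*|>0$ whenever the game is monotone, $\N(0)$ is a singleton, and weak incentive compatibility fails. Part (2) has a stronger conclusion and two provisos, and Section 4 shows that the assertion is false without either one.

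The first proviso is $V_*>\Vo$. Luo derives this inequality from incentive compatibility, so it must be restated once that condition is dropped. The second is that the failure occur at an unfavorable reply. This is automatic when $\N(c^*)=\{\alpha_*\}$, as in both of his applications: (M2) then gives $\alpha\wedge\alpha_*=\alpha_*$ for every reply $\alpha$, so $\alpha\succeq\alpha_*$, and $\alpha$ is unfavorable by \eqref{e:worse}.

\subsection{Revealing and Pooling}

\begin{lemma}\label{l:reveal}
At a clean history $h$ of a Markov equilibrium, the rational type uses only $0$ and $c^*$, so $(\beta(h),\alpha(h))\in\Gamma$. Action $0$ is worth at most $R(\alpha(h))$, with equality if $\N(0)$ is a singleton.
\end{lemma}

\begin{proof}
All unclean histories carry the same belief, and so the same value $m$ before the draw. Any action $c$ that leads to one is thus worth $W(\alpha,c,m)$, and by Assumption \ref{a:dom} the only such action ever used is $0$. Hence $m$ is an average of numbers $W(\alpha,0,m)$ with $\alpha\in\N(0)$. By \eqref{e:sign}, $m\le\Vo$, with equality if $\N(0)=\{\alpha^0\}$.
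\end{proof}

The \emph{pooling profile} prescribes $(\alpha_*,c^*)$ at positive beliefs and $(\alpha^0,0)$ at belief $0$. It pays $V_*$. By Assumption \ref{a:dom} the only deviation to check is to $0$ at a clean history, so pooling is a Markov equilibrium exactly when $g(\alpha_*)=V_*-R(\alpha_*)\ge0$.

\subsection{Securing the Stackelberg Payoff}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Fix a Markov equilibrium. The unfavorable replies form a compact set, so for every $w<V_*$ close enough to $V_*$ they all satisfy $Q(\alpha,w)>R(\alpha)$. Fix such a $w>0$, and call a clean history $h$ \emph{bad} if $V(\alpha(h))\le w$.

If playing $c^*$ forever from a clean history can meet no bad history, then it is worth at least $w$. Indeed, $Q(\alpha,w)\ge w$ at every step by \eqref{e:sign}, so $T$ periods of $c^*$ followed by a payment of $w$ are worth at least $w$, and the payment contributes at most $(1-\xi)^Tw$.

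The compact set $\{(\beta,\alpha)\in\Gamma:V(\alpha)\le w\}$ has no point with $\beta=1$. So there is $b<1$ with $\beta(h)\le b$ at every bad history. Playing $c^*$ never lowers the belief, and at a bad history multiplies it by at least $1/b$. No play can therefore contain infinitely many bad histories. If any exist, then some bad $h$ has no bad history after it. At this $h$, action $c^*$ is worth at least $Q(\alpha(h),w)>R(\alpha(h))$. By Lemma \ref{l:reveal} the rational type plays it for sure, so $\beta(h)=1$, a contradiction.

Thus no history is bad, and $U\ge w$ at every clean history. Letting $w\uparrow V_*$ gives $U\ge V_*$. Since $\alpha_*$ is unfavorable, $g(\alpha_*)>0$, so pooling is a Markov equilibrium and $\UM(p)=V_*$. Finally, under incentive compatibility $c^*$ is worth at least $Q(\alpha(h),V_*)>R(\alpha(h))$ at every clean $h$, so it is played for sure.
\end{proof}

\subsection{Low Payoffs}

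Call a Markov equilibrium \emph{harsh} if $\alpha(h)\succeq\alpha_*$ at every clean history. The following existence lemma is proved in the appendix.

\begin{lemma}\label{l:exist}
If the game is monotone and $g(\alpha_*)<0$, a harsh equilibrium exists for every $p>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
\emph{Case 1: $g(\alpha_*)\ge0$}, so that pooling is an equilibrium. Suppose $(\beta,\alpha)\in\Gamma$ has $\beta<1$ and satisfies either
\[ \text{(a) }\ \beta=p\text{ and }g(\alpha)\le0,\qquad\text{or}\qquad\text{(b) }\ \beta>p\text{ and }g(\alpha)=0. \]
Change the pooling profile at belief $p$ only: the short-run players choose $\alpha$, and the rational type chooses $c^*$ with probability $(\beta-p)/(1-p)$ and $0$ otherwise. The belief then leaves $p$ for good, so her gain from $c^*$ over $0$ is $g(\alpha)$. This is therefore a Markov equilibrium, and it pays $R(\alpha)$.

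If (a) can be met for all small $p$, the corresponding replies tend to $\alpha^0$ as $p\to0$, and the payoffs tend to $R(\alpha^0)=\Vo<V_*$.

Otherwise $g>0$ on $\N(\beta_1c^*)$ for arbitrarily small $\beta_1>0$, and in particular $g(\alpha^0)\ge0$. Take $(\beta',\alpha')\in\Gamma$ with $\alpha'$ unfavorable and $g(\alpha')<0$. Then $\beta'>0$, so we may fix such a $\beta_1<\beta'$. On the connected part of $\Gamma$ over $[\beta_1,\beta']$, the continuous function $(\beta,\alpha)\mapsto g(\alpha\vee\alpha')$ is positive at $\beta_1$, by (M2), and negative at $(\beta',\alpha')$. A zero of it yields $(\beta,\hat\alpha)\in\Gamma$ with $\beta>0$, $g(\hat\alpha)=0$ and $\hat\alpha\succ\alpha'$. By \eqref{e:worse}, $\beta<1$ and $R(\hat\alpha)=Q(\hat\alpha,V_*)<V_*$. This one pair satisfies (b) for every $p<\beta$.

\medskip
\emph{Case 2: $g(\alpha_*)<0$}, that is, $R(\alpha_*)>V(\alpha_*)$. Let $S(r)$ be the supremum of $U(h)$ over all harsh equilibria, for all priors, and all clean $h$ with $p(h)\le r$. Let $s=\lim_{r\downarrow0}S(r)$. Lemma \ref{l:exist} gives $\UM(p)\le S(p)$, so it suffices to show $s<V_*$.

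Choose such histories $h_n$ with beliefs $p_n\to0$, values $U(h_n)\to s$, and current play $(\beta_n,\alpha_n)\to(\beta,\alpha)\in\Gamma$. Then $\alpha\succeq\alpha_*$, and $s\ge R(\alpha)$ by Lemma \ref{l:reveal}.

If $\beta=0$, the rational type uses $0$ at $h_n$ for large $n$, so $s=R(\alpha^0)=\Vo<V_*$.

If $\beta>0$, then $\beta_n>p_n$ for large $n$, so she uses $c^*$ and $U(h_n)\le Q(\alpha_n,S(p_n/\beta_n))$. As $p_n/\beta_n\to0$, the limit is $s\le Q(\alpha,s)$. By \eqref{e:sign},
\[ R(\alpha)\le s\le V(\alpha). \]
This excludes $\alpha=\alpha_*$. Hence $\alpha\succ\alpha_*$, and $s\le V(\alpha)<V_*$ by \eqref{e:worse}.
\end{proof}

\section{Counterexamples}

\paragraph{A failure at a favorable reply.} Let $C=\{0,1\}$, and let there be one short-run player with three actions.
\begin{center}
\begin{tabular}{|c|cc|cc|c|}
\hline
$a$ & $u(a,0)$ & $u(a,1)$ & $v(a,0)$ & $v(a,1)$ & $f(a,\cdot)$\\ \hline
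$1$ & $0$ & $1$ & $4$ & $1$ & $9/10$\\
$2$ & $1$ & $1$ & $2$ & $1$ & $4/5$\\
$3$ & $2$ & $0$ & $2$ & $1$ & $1/2$\\ \hline
\end{tabular}
\end{center}
When $c=1$ has probability $\beta$, the three actions pay $\beta$, $1$ and $2(1-\beta)$. The best replies are $\{3\}$ for $\beta<\frac12$, $\Delta\{2,3\}$ at $\beta=\frac12$, $\{2\}$ for $\frac12<\beta<1$, and $\Delta\{1,2\}$ at $\beta=1$. These sets are connected, Assumption \ref{a:dom} holds, the game is monotone, and $\N(0)$ is a singleton. Here $\Vo=2$, $c^*=1$, $\alpha_*=2$ and $V_*=4$. The function $g$ is affine, with
\[ g(1)=-\tfrac9{10},\qquad g(2)=\tfrac45,\qquad g(3)=\tfrac12. \]
Weak incentive compatibility fails at the reply $1$, so every hypothesis of Luo's converse holds. But the unfavorable replies are those in $\Delta\{2,3\}$, where $g>0$. Theorem \ref{t:main}(1) gives $\UM(p)=V_*$ for every $p>0$, contrary to its conclusion.

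\paragraph{Commitment without value.} Suppose the game is monotone, $\N(0)$ is a singleton, and $V_*=\Vo$ with $c^*\ne0$. Lowering $f(2,\cdot)$ to $2/3$ above gives an example. By Assumption \ref{a:dom}, $g<0$ at every reply, including the unfavorable ones. The argument of Case 2 now gives $\limsup_{p\to0}\UM(p)\le V_*$. On the other hand, every reply satisfies $\alpha\preceq\alpha^0$ by (M2), so playing $0$ at once earns $R(\alpha)\ge\Vo=V_*$. Hence $\UM(p)\to V_*$, and the conclusion of the converse fails in every such game.

\section{Discussion}

In a monotone game with a unique static reply and $V_*>\Vo$, what matters is the minimum of $g$ over the unfavorable replies. If it is positive, the lowest Markov payoff is $V_*$ at every prior. If it is negative, that payoff is bounded away from $V_*$ at small priors. Theorem \ref{t:main} does not decide the case where this minimum is exactly zero, just as Luo's theorem is silent when the minimum over all replies is zero.

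The proof of part (1) uses the Markov property only in Lemma \ref{l:reveal}, and there only at belief $0$. Its conclusions therefore extend to every sequential equilibrium that is Markov once the long-run player is known to be rational. Before then, play may depend on the history in any way.

\appendix
\section*{APPENDIX: OMITTED PROOF}
\subsection*{PROOF OF LEMMA \ref{l:exist}}

The theorem of \citet{Fan} and \citet{Glicksberg} states that a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

\begin{proof}
Consider sequences $(q_t,\alpha_t)_{t\ge0}$ in $[0,1]\times\prod_i\Delta(A_i)$, with the product topology. Here $q_t$ is the rational type's probability of $c^*$ at a clean history of length $t$. Given a sequence, put
\[ p_0=p,\qquad \beta_t=p_t+(1-p_t)q_t,\qquad p_{t+1}=p_t/\beta_t,\qquad \hat\alpha_t=\alpha_t\vee\alpha_*, \]
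and let $(U_t)$ be the unique bounded solution of
\[ U_t=\max\{R(\hat\alpha_t),\,Q(\hat\alpha_t,U_{t+1})\}. \]
All of these depend continuously on the sequence. For $U_t$, this is because the recursion is a contraction of modulus $1-\xi$, whose iterates converge uniformly.

Map the sequence to the set of all $(q_t',\alpha_t')_{t\ge0}$ in which $q_t'$ maximizes $qQ(\hat\alpha_t,U_{t+1})+(1-q)R(\hat\alpha_t)$ over $q\in[0,1]$, and each $\alpha'_{t,i}$ is a best response to $(\alpha_{t,-i},\beta_tc^*)$. This correspondence has a closed graph and nonempty convex values, so it has a fixed point. There $(\beta_t,\alpha_t)\in\Gamma$, and so $(\beta_t,\hat\alpha_t)\in\Gamma$ by (M2). Playing $(\hat\alpha_t,q_tc^*)$ at clean histories of length $t$ and $(\alpha^0,0)$ elsewhere is thus a sequential equilibrium with $\hat\alpha_t\succeq\alpha_*$.

It remains to check that it is Markov. By (M1), $\bar U=\sup_tU_t$ satisfies $\bar U\le\max\{R(\alpha_*),Q(\alpha_*,\bar U)\}$. Since $R(\alpha_*)>V_*$, \eqref{e:sign} gives $\bar U\le R(\alpha_*)$, and then
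\[ Q(\alpha_*,U_{t+1})\le Q(\alpha_*,R(\alpha_*))<R(\alpha_*). \]
If $\beta_t=1$, then $\hat\alpha_t=\alpha_*$ by \eqref{e:worse}, so this inequality forces $q_t=0$, and $p_t=\beta_t=1$. The belief therefore rises strictly as long as it is below $1$, and at belief $1$ play is always $(\alpha_*,0)$. Equal beliefs lead to equal play.
\end{proof}

\end{document}
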